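\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Qpbar}{\overline{\mathbb{Q}}_p}
\newcommand{\Qpbr}{\breve{\mathbb{Q}}_p}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\WD}{WD}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
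\numberwithin{equation}{subsection}

\title{The local Brauer class of a Hilbert modular form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The endomorphism algebra of a modular form without complex multiplication is Brauer equivalent to a quaternion algebra, and Ribet asked how to predict its ramification. We treat this question for Hilbert modular forms of any regular weight and any level. We give closed formulas for the invariant at a place above $p$ in terms of the weight, one local component above $p$ and a Hecke character of exponent two. They cover $p=2$ and all supercuspidal types, and they give every finite invariant when the base field has odd degree. In the one configuration which they leave out, we prove that these data do not determine the invariant.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

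The endomorphisms of the motive of a newform without complex multiplication form a central simple algebra of exponent at most two over a number field. In this paper we compute the local invariants of this algebra for Hilbert modular forms, and we determine how far local information can go.

For elliptic modular forms, Momose and Ribet described the algebra as a crossed product \cite{Mom,Rib80}, and Ribet asked whether its class can be found by ``pure thought'' \cite{Rib81}. Quer expressed it through the inner twists \cite{Quer}. Brown--Ghate \cite{BrG}, Ghate--Gonz\'alez-Jim\'enez--Quer \cite{GGQ} and Banerjee--Ghate \cite{BaG} showed that the invariant above $p$ is the parity of a slope of the adjoint lift, when this slope is finite. At supercuspidal primes, Bhattacharya--Ghate \cite{BhG} and Banerjee--Mandal \cite{BM} obtained formulas case by case, using auxiliary primes and correction terms. All these results are over $\QQ$. The theory of inner twists over totally real fields is in \cite[Appendix~B]{Nek}.

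Let $M$ be a totally real field. Let $\pi$ be the automorphic representation of a Hilbert newform over $M$ without complex multiplication, whose weights $k_\tau\geq 2$ all have the same parity. Fix a prime $p$ and an isomorphism $\mathbb{C}\cong\Qpbar$, and let $\rho\colon G_M\to\GL_2(\Qpbar)$ be the associated Galois representation.

\begin{definition}\label{def:global}
For an unramified prime $\mathfrak q$, let $b_{\mathfrak q}$ be the value of $\tr^2/\det$ at $\rho(\mathrm{Frob}_{\mathfrak q})$. These numbers generate a number field. Let $v$ be its place defined by the inclusion in $\Qpbar$, and let $F$ be the completion at $v$. There is a unique $F$-form $X_v\subset \mathrm{M}_2(\Qpbar)$ normalised by $\rho$. There is also a unique continuous character $\theta\colon G_M\to F^\times/F^{\times2}$ such that $\theta(\mathrm{Frob}_{\mathfrak q})=b_{\mathfrak q}$ whenever $b_{\mathfrak q}\neq0$. See Lemma~\ref{lem:global}.

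We set $\eps(X_v)=1$ if the quaternion algebra $X_v$ is split, and $\eps(X_v)=-1$ otherwise.
\end{definition}

The class of $X_v$ is the localisation at $v$ of the class considered in the papers above. Its definition does not require a motive.

\begin{definition}\label{def:local}
Let $\mathfrak p$ be a prime of $M$ above $p$. Put $K=M_{\mathfrak p}$ and let $f$ be the residual degree of $K$.
\begin{enumerate}
\item Write $F\otimes_{\Qp}K=\prod_iL_i$ as a product of fields. Put $d_i=[L_i:F]$ and $n_i=[L_i:K]$, and let $N_i\colon F^\times\to K^\times$ be the restriction of $N_{L_i/K}$.
\item Each embedding $\tau\colon K\to\Qpbar$ determines a real place of $M$ and a factor $L_i$. The integer $h_\tau=k_\tau-1$ depends only on $i$, and we also denote it by $h_i$. Put $h=\sum_i n_ih_i$, and define
\[
\vartheta\colon K^\times\to F^\times/F^{\times2},\qquad
\vartheta(x)=\theta(x)\prod_iN_{L_i/F}(x)^{h_i}.
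\]
\item Let $r\colon W_K\to\PGL_2(\Qpbar)$ be the projectivised Langlands parameter of $\pi_{\mathfrak p}$, and let $\omega=\pm1$ be the value of the central character of $\pi_{\mathfrak p}$ at $-1$. The \emph{slope} is $s=|v_p(u)|/f$, where $u$ is the ratio of the two eigenvalues of a Frobenius element.
\item If $s=0$ and $r(w)\neq1$, put $\Delta(w)=\vartheta(w)\,(b(w)-4)\in F^\times/F^{\times2}$, where $b(w)$ is the value of $\tr^2/\det$ at $r(w)$.
\end{enumerate}
\end{definition}

We write $(\ ,\ )_F$ for the Hilbert symbol, and we regard $\vartheta\circ N_i$ as an endomorphism of the $\mathbb{F}_2$-vector space $F^\times/F^{\times2}$. We prove two theorems.

\begin{theorem}\label{thmA}
We have $\eps(X_v)=(-1)^h\eps'$, where $\eps'$ is given as follows.
\begin{enumerate}
\item If $s\neq0$, then $[F:\Qp]s$ is an integer and $\eps'=(-1)^{[F:\Qp]s}$.
\item If $\pi_{\mathfrak p}$ is supercuspidal, choose $w_1,w_2\in W_K$ such that $r(w_2)$ has order two and conjugates $r(w_1)$ to its inverse, and $r(w_1)\notin\{1,r(w_2)\}$. Then
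\[\eps'=\bigl(\Delta(w_1),-\vartheta(w_2)\bigr)_F.\]
If the image of $r$ is $A_4$ or $S_4$, this is $(-1,-1)_F$.
\item If $s=0$ and some $\Delta(w)$ is a square, then $\eps'=1$.
\item If $s=0$ and $d_i$ is odd, then $\eps'=\omega^{n_i}(-1)^{\tr(\vartheta\circ N_i)}$.
\end{enumerate}
\end{theorem}

Since $\sum_id_i=[K:\Qp]$, one of these cases applies as soon as $[K:\Qp]$ is odd. If $[M:\QQ]$ is odd, there is such a $\mathfrak p$ above every $p$. In general, the only configuration left is a principal series of slope zero, with every $d_i$ even and no $\Delta(w)$ a square. There can be no formula for it.

\begin{theorem}\label{thmB}
\begin{enumerate}
\item Suppose that none of the four cases of Theorem~\ref{thmA} applies. Then there is a de Rham representation of $G_K$ with the same $h_\tau$, the same $r$ and the same $\theta|_{G_K}$ as $\rho$, whose quaternion algebra over $F$ is not $X_v$.
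\item There are two Hilbert newforms of parallel weight two over the same field, with the following properties. For both, $F=\QQ_2$. They have the same $r$ and the same $\theta|_{G_K}$ at the unique prime above $2$. Their algebras $X_v$ are different.
\end{enumerate}
\end{theorem}

We also decide when $\theta$ can be dispensed with at a dihedral supercuspidal prime whose projective image has order at least six (Theorem~\ref{thm:sharp}). That result and Theorem~\ref{thmB}(1) concern local Galois representations. We do not claim that each of these representations comes from a modular form.

Here is an outline of the proof. The group $G_K$ acts on $X_v$ by conjugation, so Fontaine's functors turn $X_v$ into other algebras. If the slope is nonzero, then $X_v$ acts on the isoclinic parts of an isocrystal, and this gives its invariant. If the slope is zero, the Frobenius invariants form a second quaternion algebra $X'$ over $F$, in which $r$ takes its values. We show that $\eps(X_v)\eps(X')=(-1)^h$, and that the reduced norm of $r$ is $\vartheta$. For a supercuspidal $\pi_{\mathfrak p}$ this is enough to write down generators of $X'$.

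The de Rham functor gives a third algebra over each $L_i$. It is split, because the Hodge filtration provides a nilpotent element. It is also the twist of $X'$ by the periods of $r$, and comparing the two descriptions computes $\eps(X')^{d_i}$. Finally, the theorem of Colmez and Fontaine shows that there are no further constraints.

\begin{remark}
For $M=\QQ$, cases (1) and (4) give back the slope formula of \cite{GGQ,BaG}, and case (4) is a local counterpart of the formula of \cite{Quer}. Case (2) treats all supercuspidal types at once, with no correction term. To our knowledge, the statements for $M\neq\QQ$ and the sharpness results are new.

The relation $\eps(X_v)\eps(X')=(-1)^h$ is an instance of the comparison of fibre functors of Rapoport and Zink \cite[Chapter~1]{RZ}. We prove it directly, because we also need to follow the reduced norm. In Section~\ref{sec:dR} we use Fr\"ohlich's formula for twists \cite{Fro}. We also use the method of Ancona and Marmora \cite[\S\S6--7]{AM}, which measures a twist by the norm class of a period times its conjugate and exploits the multiplicativity of this class.
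\end{remark}

\subsection*{Organisation of the paper}
Section~\ref{sec:conv} lists the results that we quote. Section~\ref{sec:main} reduces the problem to statements about local Galois representations. The algebra $X'$ is studied in Section~\ref{sec:cris}, and the de Rham algebras in Section~\ref{sec:dR}. Section~\ref{sec:constr} constructs representations with a prescribed $X'$. The proofs are concluded in Section~\ref{sec:proof}.

\section{Conventions}\label{sec:conv}

\subsection{Local fields}
We normalise $v_p(p)=1$. We write $\Qpbr$ for the completed maximal unramified extension of $\Qp$, and $\Omega$ for the compositum $\Qpbar\Qpbr$. For a finite extension $L$ of $\Qp$, we denote by $v_L$ its normalised valuation and by $W_L$ its Weil group, and we put $\breve L=L\Qpbr$. Then $\Omega^{W_L}=L$. We identify the characters of $W_L$ with those of $L^\times$, uniformisers corresponding to geometric Frobenius elements.

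If $e\colon L^\times\to\ZZ/2$ is a character and $t\in L^\times$, the cup product $(t)\cup e\in\mathrm{Br}(L)$ has invariant $e(t)/2$ \cite[Chapter~XIV]{Ser}.

\subsection{Isocrystals}\label{conv:iso}
Consider an isoclinic isocrystal of slope $\lambda$ over $\Qpbr$, with an action of a finite extension $F$ of $\Qp$. Let $m$ be its rank over $F\otimes\Qpbr$. By the theorem of Dieudonn\'e and Manin, its $F$-linear endomorphisms form a central simple $F$-algebra of degree $m$ and invariant $-[F:\Qp]\lambda$.

\subsection{$p$-adic Hodge theory}\label{conv:pH}
Let $U$ be a de Rham representation of $G_K$. It is potentially semistable \cite{Ber}. We set
\[\DD(U)=\bigcup_{I}(\mathrm{B}_{\mathrm{st}}\otimes_{\Qp}U)^{I}=\mathrm{D}_{\mathrm{pst}}(U)\otimes\Qpbr,\]
where $I$ runs through the open subgroups of the inertia group. We use the following facts; see \cite{Fon} for the first two.
\begin{enumerate}
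\item $\DD$ is a tensor functor to isocrystals with a semilinear action of $G_K$. Suppose that $w\in W_K$ acts on $\Qpbr$ as the $n$-th power of Frobenius. Then $w\varphi^{-n}$ is linear and commutes with $\varphi$, and these operators define the Weil--Deligne representation $\WD(U)$. The slopes of $\DD(U)$ are the numbers $v_p(\alpha)/f$, for $\alpha$ an eigenvalue of a geometric Frobenius element.
\item We have $\mathrm{D}_{\mathrm{dR}}(U)=(\DD(U)\otimes_{\Qpbr}\Omega)^{W_K}$.
\item Let $\delta\colon G_K\to\Qpbar^\times$ be a de Rham character whose Hodge filtration jumps at $m_\tau$ for the embedding $\tau$. Then $\WD(\delta)(x)=\delta(x)\prod_\tau\tau(x)^{m_\tau}$ for $x\in K^\times$. Every family of integers $(m_\tau)$ occurs. See \cite[Appendix~B]{Con}.
\item Weakly admissible filtered modules are admissible \cite{CF}. In the presence of coefficients and descent data, it suffices to test weak admissibility on the subobjects which are stable under both \cite[\S3.1.1]{BrM}.
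\item A de Rham homomorphism $G_K\to\PGL_2(\Qpbar)$ has a de Rham lift to $\GL_2(\Qpbar)$ \cite[\S3.2]{Pat}.
\end{enumerate}

\section{Main statements}\label{sec:main}

We first justify Definition~\ref{def:global}. We then isolate the local objects to which the proofs apply.

\begin{lemma}\label{lem:global}
The algebra $X_v$ and the character $\theta$ exist and are unique. If $\rho(g)=c_gx_g$ with $c_g\in\Qpbar^\times$ and $x_g\in X_v^\times$, then $\theta(g)=\Nrd(x_g)$.
\end{lemma}

\begin{proof}
Since $\pi$ has no complex multiplication, $\mathrm{Ad}^0\rho$ is irreducible. Its image is infinite, as its Hodge--Tate weights are distinct. So the projective image of $\rho$ is Zariski dense in $\PGL_2=\mathrm{SO}_3$.

By Chebotarev's theorem, the traces of $\mathrm{Ad}^0\rho$ lie in $F$. Hence for $\sigma\in G_F$ there is an isomorphism $\sigma(\mathrm{Ad}^0\rho)\cong\mathrm{Ad}^0\rho$. It is a similitude for the invariant quadratic form, and exactly one of its multiples lies in $\mathrm{SO}_3$. These elements form a continuous cocycle with values in $\PGL_2(\Qpbar)$. The associated descent datum on $\mathrm{M}_2(\Qpbar)$ is the only one which commutes with $\rho$. This gives $X_v$.

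The decomposition $\rho(g)=c_gx_g$ exists by the Skolem--Noether theorem, and $g\mapsto\Nrd(x_g)$ is a continuous character modulo squares. When the trace of $\rho(g)$ is nonzero, its value is the class of $\Trd(x_g)^2/\Nrd(x_g)$. These $g$ form an open set, which is dense because $\PGL_2$ is connected. This proves the assertions on $\theta$.
\end{proof}

\begin{definition}
Let $K$ and $F$ be finite extensions of $\Qp$, with $F\subset\Qpbar$. A \emph{local pair} $(X,\rho)$ consists of an $F$-form $X\subset\mathrm{M}_2(\Qpbar)$ and a de Rham representation $\rho\colon G_K\to\GL_2(\Qpbar)$ which normalises $X$. We require that, for each $\tau$, the two jumps of the Hodge filtration differ by an integer $h_\tau\geq1$.
\end{definition}

We define $\theta$ for a local pair as in Lemma~\ref{lem:global}. We let $r$ be the projectivisation of the Frobenius-semisimplification of $\WD(\rho)$, and we put $\omega=\det\WD(\rho)(-1)$. The representation $\mathrm{Ad}^0\rho$ is defined over $F$, so $h_\tau$ depends only on the $G_F$-orbit of $\tau$, that is, on the factor $L_i$. Thus Definition~\ref{def:local} makes sense for local pairs. We say that two local pairs are \emph{similar} if they have the same $h_\tau$ and conjugate $r$.

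In the global situation $(X_v,\rho|_{G_K})$ is a local pair, and the two sets of definitions agree. This is the local-global compatibility at $p$, which was completed in \cite{Ski}. Twists and duals affect none of our invariants, so the choice of normalisations is irrelevant.

\begin{theorem}\label{thm:local}
The formulas of Theorem~\ref{thmA} hold for every local pair, where ``supercuspidal'' means that $\WD(\rho)$ is irreducible.
\end{theorem}

\begin{theorem}\label{thm:sharp}
Let $(X,\rho)$ be a local pair.
\begin{enumerate}
\item If none of the four cases applies, there is a similar pair $(X_1,\rho_1)$ with the same $\theta$ and with $\eps(X_1)=-\eps(X)$.
\item Suppose that the image of $r$ is dihedral of order at least six. Let $\eta$ be the quadratic character which cuts out the rotations. Let $r(w_1)$ generate the rotations, and put $\chi=(\Delta(w_1),\cdot)_F$. Then all the pairs similar to $(X,\rho)$ have isomorphic algebras if and only if $\chi$ belongs to the group generated by the characters $\chi^{d_i}\cdot(\eta\circ N_i)$ of $F^\times$.
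\end{enumerate}
\end{theorem}

For $K=\Qp$, the condition in (2) says that $\Delta(w_1)$ is a square in $F$, or that $F$ contains the quadratic extension defined by $\eta$.

\begin{cor}
Let $\pi$ have parallel weight $k$. Suppose that, for some $\mathfrak p$ above $p$, the representation $\pi_{\mathfrak p}$ is special, or is supercuspidal and not dihedral. Then $X_v$ is a division algebra if and only if $k[F:\Qp]$ is odd.
\end{cor}

\begin{proof}
Here $h=(k-1)[F:\Qp]$. In the special case $s=1$. In the other case $p=2$ and $(-1,-1)_F=(-1)^{[F:\QQ_2]}$. Apply Theorem~\ref{thmA}.
\end{proof}

\section{From the \'etale to the crystalline algebra}\label{sec:cris}

Fix a local pair $(X,\rho)$. The representation $\rho$ need not take its values in $X^\times$. The point of this section is that its isocrystal nevertheless descends to $F$.

After a twist, which is possible by \ref{conv:pH}(3), we may assume that the jumps of $\rho$ at $\tau$ are $0$ and $h_\tau$. Choose a finite Galois extension $E/F$, with group $\Gamma$, such that $X\otimes_FE=\mathrm{M}_2(E)$ contains the image of $\rho$. Write $\rho(g)=c_gx_g$ with $c_g\in E^\times$ and $x_g\in X^\times$.

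We let $G_K$ act on $X$ by conjugation, and on $U=X\otimes_FE$ by left multiplication through $\rho$. So $U$ is the sum of two copies of $\rho$. It is also a right $X$-module, and $\Gamma$ acts on it through $E$.

\begin{lemma}\label{lem:descent}
The group $\Gamma$ acts on $\DD(U)$ and commutes with $\varphi$. For $\sigma\in\Gamma$ and $g\in G_K$ we have
\begin{equation}\label{eq:comm}
\sigma\circ g=\frac{\sigma(c_g)}{c_g}\; g\circ\sigma .
\end{equation}
The isocrystal $\MM=\DD(U)^\Gamma$ is a free right module of rank one over $X\otimes_{\Qp}\Qpbr$. We have $\DD(U)=\MM\otimes_FE$ and $\DD(X)=\End_{X\otimes\Qpbr}(\MM)$, compatibly with $\varphi$.
\end{lemma}

\begin{proof}
The map $\chi_\sigma(g)=\sigma(c_g)/c_g$ is a character, and $(1\otimes\sigma)\circ\rho=\chi_\sigma\rho$. This gives \eqref{eq:comm} on $U$. The two representations $(1\otimes\sigma)\circ\rho$ and $\rho$ are de Rham. They have the same jumps at each $\tau$, because $h_\tau$ is constant on $G_F$-orbits. So $\chi_\sigma$ is de Rham with all jumps zero, and by \ref{conv:pH}(3) it is trivial on an open subgroup of inertia. Hence $\sigma$ commutes with that subgroup, and it acts on $\DD(U)$.

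Galois descent gives $\DD(U)=\MM\otimes_FE$. Therefore $\MM$ is free of rank four over $F\otimes\Qpbr$, which is a product of fields. It follows that $\MM$ is free of rank one over $X\otimes\Qpbr$.

Left multiplication $X\otimes_FU\to U$ commutes with $G_K$, with $\Gamma$ and with the right action of $X$. It induces a homomorphism $\DD(X)\to\End_{X\otimes\Qpbr}(\MM)$ compatible with $\varphi$. Both sides are quaternion algebras over $F\otimes\Qpbr$, so it is an isomorphism.
\end{proof}

\begin{prop}\label{prop:cris}
\begin{enumerate}
\item If $s\neq0$, then $[F:\Qp]s$ is an integer and $\eps(X)=(-1)^{h+[F:\Qp]s}$.
\item If $s=0$, then $X'=\DD(X)^{\varphi=1}$ is a quaternion algebra over $F$ which generates $\DD(X)$, and $\eps(X)=(-1)^h\eps(X')$.
\item If $s=0$, the action of $W_K$ on $X'$ is a homomorphism $r'\colon W_K\to X'^\times/F^\times$ which realises the projectivisation of $\WD(\rho)$. We have $\Nrd\circ\, r'=\vartheta$.
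\end{enumerate}
\end{prop}

\begin{proof}
Let $\lambda_1\geq\lambda_2$ be the slopes of $\MM$, each counted with rank two over $F\otimes\Qpbr$. By \ref{conv:pH}(1), and by \ref{conv:pH}(3) for $\det\rho$, we have
\[
\lambda_1-\lambda_2=s,\qquad
\lambda_1+\lambda_2=\frac{\sum_id_ih_i}{[K:\Qp]}=\frac{h}{[F:\Qp]}.
\]
Suppose that $s\neq0$. The algebra $X^{\mathrm{op}}$ acts on the part of slope $\lambda_1$. For dimension reasons it is the whole algebra of $F$-linear endomorphisms of this part. By \ref{conv:iso}, the invariant of $X$ is $(h+[F:\Qp]s)/2$. This proves (1).

Suppose that $s=0$. Then $\End_{F,\varphi}(\MM)$ has degree four and invariant $h/2$. By Lemma~\ref{lem:descent}, the commutant of $X^{\mathrm{op}}$ in it is $X'$. This proves (2).

For $w\in W_K$, let $\tilde r(w)$ be the linear operator on $\DD(U)$ defined in \ref{conv:pH}(1). It commutes with $\varphi$ and with the right action of $X\otimes_FE$, so it belongs to $(X'\otimes_FE)^\times$. The representation $\DD(U)$ is the sum of two copies of $\WD(\rho)$. Hence $\tilde r$ becomes $\WD(\rho)$ under a splitting of $X'$. The action of $w$ on $X'$ is conjugation by $\tilde r(w)$.

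By \eqref{eq:comm}, the element $x'_w=c_w^{-1}\tilde r(w)$ is fixed by $\Gamma$. So it lies in $X'^\times$, and it lifts $r'(w)$. If $x\in K^\times$ corresponds to $w$, then \ref{conv:pH}(3) gives
\[
\frac{\Nrd(x'_w)}{\Nrd(x_w)}=\frac{\det\WD(\rho)(w)}{\det\rho(w)}
=\prod_\tau\tau(x)^{h_\tau}=\prod_iN_{L_i/F}(x)^{h_i}.
\]
This proves (3).
\end{proof}

\begin{lemma}\label{lem:unip}
Suppose that $s=0$ and that $r'$ is not semisimple. Then $X'$ is split, $r$ is trivial, $\vartheta=1$ and $\omega=1$.
\end{lemma}

\begin{proof}
The image of a Frobenius element has a nontrivial unipotent part, which is rational over $F$. So $X'$ contains a nonzero nilpotent element. This unipotent part commutes with the semisimplification $r$. In $\PGL_2$, the only semisimple element commuting with a nontrivial unipotent element is $1$. Hence $r$ is trivial and every $r'(w)$ is unipotent. The last two assertions follow.
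\end{proof}

\section{The de Rham algebras}\label{sec:dR}

We now compute the effect of twisting a quaternion algebra by the periods of a representation of the Weil group.

Let $L/F$ be a finite extension and $Y$ a quaternion algebra over $F$. Let $\varrho\colon W_L\to Y^\times/F^\times$ be a semisimple homomorphism with open kernel and bounded image. We assume that it lifts to a smooth representation in $\GL_2(\Qpbar)$, and we let $\omega(\varrho)$ be the value at $-1$ of the determinant of any lift. Put
\[A(L,\varrho)=(Y\otimes_F\Omega)^{W_L},\]
where $W_L$ acts on both factors. Let $t_1,\dots,t_m\in F^\times$ represent a basis of $F^\times/F^{\times2}$. Write $\Nrd\circ\varrho=\prod_jt_j^{e_j}$ with characters $e_j\colon L^\times\to\ZZ/2$, and put
\[\Psi(\varrho)=\omega(\varrho)\,(-1)^{\sum_je_j(t_j)}.\]
The exponent is the trace of the endomorphism of $F^\times/F^{\times2}$ induced by $\Nrd\circ\varrho$.

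\begin{prop}\label{prop:twist}
The algebra $A(L,\varrho)$ is a quaternion algebra over $L$, and
\[\eps\bigl(A(L,\varrho)\bigr)=\eps(Y)^{[L:F]}\,\Psi(\varrho).\]
\end{prop}

\begin{proof}
Suppose first that $\varrho$ has finite image. This is the case of Fr\"ohlich's formula, and we recall the argument. The homomorphism $\varrho$ extends to $G_L$, and $A(L,\varrho)$ is the corresponding Galois twist of $Y\otimes_FL$.

Choose locally constant lifts $x_g\in Y^\times$ with $\Nrd(x_g)=\prod_jt_j^{e_j(g)}$, where $e_j(g)\in\{0,1\}$. The Brauer classes of $A(L,\varrho)$ and $Y\otimes_FL$ differ by the class of the cocycle $c(g,g')=x_gx_{g'}x_{gg'}^{-1}$. Put $m_g=\prod_j(\sqrt{t_j})^{e_j(g)}$. The elements $x_g/m_g$ lie in $\SL_2(\Qpbar)$, and they multiply up to a cocycle $c_0$ with values in $\{\pm1\}$. We have
\[
c(g,g')=c_0(g,g')\cdot\frac{m_g\,g(m_{g'})}{m_{gg'}}\cdot\frac{m_{g'}}{g(m_{g'})}.
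\]
The second factor is a coboundary, and the third represents $\sum_j(t_j)\cup e_j$. The class of $c_0$ vanishes exactly when $\varrho$ lifts to $\SL_2(\Qpbar)$. This means that the determinant of a lift to $\GL_2(\Qpbar)$ is the square of a character, that is, $\omega(\varrho)=1$. The formula follows.

Suppose now that the image is infinite. An irreducible representation of $W_L$ has finite projective image. So $\varrho$ takes its values in $T^\times/F^\times$, for a quadratic \'etale subalgebra $T=F[\sqrt\Delta]$ of $Y$. Write $Y=T\oplus T\jmath$, with $\jmath^2=t\in F^\times$ and $\jmath z=\bar z\jmath$. If $z_w\in T^\times$ lifts $\varrho(w)$, then $w$ acts on $T\jmath$ by multiplication by the unit $\xi(w)=z_w/\bar z_w$.

The character $\xi$ is the product of a character of finite order and an unramified character, both with values in the units of norm one. Hence there is a period $y\in(T\otimes_F\Omega)^\times$ such that $\xi(w)w(y)=y$ for all $w$. It is given by Hilbert's Theorem~90 for the first factor and by Lang's theorem for the second. Then $y\bar y\in L^\times$, and
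\begin{equation}\label{eq:period}
A(L,\varrho)=T_L\oplus T_L\,y\jmath=(\Delta,\,t\,y\bar y)_L,\qquad T_L=T\otimes_FL.
\end{equation}
We must show that the Hilbert symbol $(\Delta,y\bar y)_L$ equals $\Psi(\varrho)$. Both quantities are independent of $t$ and multiplicative in $\xi$. The case of finite order is settled, so we may assume that $\xi$ is unramified and that $t=1$.

In that case $Y=\End_F(T)$. Let $\phi$ be the arithmetic Frobenius of $\breve L/L$, and let $z$ lift $\varrho(\phi)$. Then $A(L,\varrho)$ is the endomorphism algebra of $(T\otimes_F\breve L,\,z\phi)$. As it is a quaternion algebra, this isocrystal is isoclinic, of slope $v_L(z\bar z)/2$. So $\eps(A(L,\varrho))=(-1)^{v_L(z\bar z)}$.

On the other side, $\omega(\varrho)=1$, and $\Nrd\circ\varrho$ is the map $x\mapsto(z\bar z)^{v_L(x)}$. Its trace on $F^\times/F^{\times 2}$ is $v_L(z\bar z)$, as required.
\end{proof}

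\begin{prop}\label{prop:dR}
Let $(X,\rho)$ be a local pair with $s=0$, and suppose that $r'$ is semisimple. Then every $A(L_i,r')$ is split, and
\[\eps(X')^{d_i}=\omega^{n_i}(-1)^{\tr(\vartheta\circ N_i)}.\]
\end{prop}

\begin{proof}
The image of $r'$ is bounded because $s=0$. By \ref{conv:pH}(2), we have $\mathrm{D}_{\mathrm{dR}}(X)=(X'\otimes_{\Qp}\Omega)^{W_K}$. Decompose $X'\otimes_{\Qp}\Omega$ according to the embeddings of $F$ in $\Omega$. The orbits of $W_K$ on these embeddings correspond to the factors $L_i$, and the stabilisers are the groups $W_{L_i}$. Hence
\begin{equation}\label{eq:DdR}
\mathrm{D}_{\mathrm{dR}}(X)=\prod_iA(L_i,r').
\end{equation}
The Hodge filtration is multiplicative, and its last nonzero step on $A(L_i,r')$ has index $h_i\geq1$. This step has square zero, so the algebra is split.

The restriction to $W_{L_i}$ of a character of $W_K$ corresponds to its composition with $N_{L_i/K}$. The formula now follows from Propositions~\ref{prop:twist} and~\ref{prop:cris}(3).
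\end{proof}

\section{Construction of local pairs}\label{sec:constr}

The next statement is a converse to Proposition~\ref{prop:dR}. We denote by $Y^0$ the space of elements of trace zero in $Y$, with the quadratic form $\Nrd$.

\begin{prop}\label{prop:constr}
Fix integers $h_i\geq1$. Let $Y$ be a quaternion algebra over $F$, and let $\varrho\colon W_K\to Y^\times/F^\times$ be semisimple, with open kernel and bounded image. Assume that every $A(L_i,\varrho)$ is split, and that one of the following holds:
\begin{enumerate}
\item no isotropic line of $Y^0$ is stable under $\varrho$;
\item $\varrho$ is trivial and every $d_i$ is at least two.
\end{enumerate}
Then there is a local pair with these $h_i$ and with $s=0$, for which $(X',r')\cong(Y,\varrho)$.
\end{prop}

\begin{proof}
The action of $W_K$ on $Y$ extends to a potentially unramified action of $G_K$. Let $D=\mathrm{D}_{\mathrm{pst}}(Y)$. It is isoclinic of slope zero, and its subobjects stable under $F$ and $G_K$ correspond to the $\varrho$-stable $F$-subspaces of $Y$. As in \eqref{eq:DdR}, the associated module over $F\otimes_{\Qp}K$ is $\prod_iA(L_i,\varrho)$.

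For each $i$, choose a line $\mathfrak n_i$ of nilpotent elements in $A(L_i,\varrho)\cong\End(L_i^2)$. In case (2) this algebra is $Y\otimes_FL_i$, and we choose $\mathfrak n_i$ not defined over $F$. This is possible because $L_i\neq F$. In both cases, no $\mathfrak n_i$ comes from a $\varrho$-stable line of $Y^0$.

Filter $L_i^2$ with jumps $0$ and $h_i$, by the kernel of $\mathfrak n_i$, and give $A(L_i,\varrho)$ the induced filtration. It is multiplicative. On the part of trace zero it is self-dual, with jumps $-h_i,0,h_i$, and its last step is $\mathfrak n_i$.

We claim that $D$ is weakly admissible for this filtration. The centre splits off, so it is enough to consider $Y^0$, whose Hodge number $t_H$ is zero. All the Newton numbers vanish. A stable line has $t_H\leq0$, because it gives none of the $\mathfrak n_i$. A stable plane $P$ satisfies $t_H(P)=t_H(P^\perp)\leq0$, by self-duality. This proves the claim.

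By \ref{conv:pH}(4), the filtered algebra $D$ comes from an $F$-algebra $X$ with a de Rham action of $G_K$. It is a quaternion algebra, since it becomes isomorphic to $Y$ after extension of scalars to $\mathrm{B}_{\mathrm{st}}$. Embed $X$ in $\mathrm{M}_2(\Qpbar)$, and lift the action by \ref{conv:pH}(5). We obtain a local pair, and $\DD(X)^{\varphi=1}=Y$ by construction.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\subsection*{Proof of Theorems \ref{thm:local} and \ref{thmA}}
Case (1) is Proposition~\ref{prop:cris}(1). In the other cases $s=0$, and by Proposition~\ref{prop:cris}(2) we must show that $\eps(X')=\eps'$. If $r'$ is not semisimple, then only case (4) can apply, and Lemma~\ref{lem:unip} shows that both sides equal $1$. So we may assume that $r'$ is semisimple, and identify it with $r$. Case (4) is then Proposition~\ref{prop:dR}.

Let $x'_w\in X'^\times$ lift an element $r(w)\neq1$. By Proposition~\ref{prop:cris}(3), the quadratic algebra $F[x'_w]$ has discriminant
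\[\Trd(x'_w)^2-4\Nrd(x'_w)=\Nrd(x'_w)\,(b(w)-4)=\Delta(w).\]
If this is a square, then $X'$ has zero divisors. This proves case (3).

In case (2), the image of $r$ is a finite subgroup of $\PGL_2$ which is not cyclic. It contains a dihedral group of order at least four, so $w_1$ and $w_2$ exist. The element $x'_{w_2}$ has trace zero, so its square is $-\Nrd(x'_{w_2})$. It normalises $T=F[x'_{w_1}]$.

If $x'_{w_2}$ centralised $T$, then $r(w_1)$ and $r(w_2)$ would both be the unique element of order two in $T^\times/F^\times$. This is excluded by hypothesis. Hence $x'_{w_2}$ induces the nontrivial automorphism of $T$, and $X'=(\Delta(w_1),-\vartheta(w_2))_F$.

If the image is $A_4$ or $S_4$, take $r(w_1)$ and $r(w_2)$ in the normal subgroup of order four. This subgroup is contained in the derived group, so $\vartheta$ is trivial on it. We obtain $X'=(-1,-1)_F$.

Theorem~\ref{thmA} follows, by applying Theorem~\ref{thm:local} to $(X_v,\rho|_{G_K})$. \qed

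\subsection*{Proof of Theorem \ref{thm:sharp}}
In (1), we have $s=0$, the image of $r$ lies in a torus, and every $d_i$ is even. Let $Y$ be the quaternion algebra over $F$ which is not isomorphic to $X'$.

If $r$ is trivial, then $\vartheta=1$, by Lemma~\ref{lem:unip} when $r'$ is not semisimple. Let $\varrho$ be trivial. Each $Y\otimes_FL_i$ is split, so Proposition~\ref{prop:constr}(2) applies.

If $r$ is nontrivial, then $r'$ is semisimple. It takes its values in $T^\times/F^\times$, where $T=F(\sqrt\Delta)$ is a field because case (3) does not apply. Embed $T$ in $Y$ and let $\varrho$ be the resulting homomorphism. Passing from $X'$ to $Y$ multiplies the parameter $t$ in \eqref{eq:period} by some $a\in F^\times$, and $(\Delta,a)_{L_i}=(\Delta,a)_F^{d_i}=1$. So each $A(L_i,\varrho)$ is split. A stable line of $Y^0$ lies in $F\sqrt\Delta$ or in $T\jmath$, and both spaces are anisotropic. Thus Proposition~\ref{prop:constr}(1) applies.

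In both cases we obtain a similar pair with the same $\vartheta$, hence with the same $\theta$. Its invariant is the opposite one, by Proposition~\ref{prop:cris}(2).

For (2), let $T=F[x'_{w_1}]$, and let $\jmath\in X'$ lift a reflection. Then $X'=(\Delta,t)_F$, with $\Delta=\Delta(w_1)$ and $t=\jmath^2$. Write $\eta=(-1)^e$ and $r'(w)=z_w\jmath^{e(w)}$, with $z_w\in T^\times$. For $a\in F^\times$, put $Y_a=T\oplus T\jmath_a$ with $\jmath_a^2=at$, and put $\varrho_a(w)=z_w\jmath_a^{e(w)}$.

The centraliser of the image of $r$ in $\PGL_2(\Qpbar)$ has order two and is generated by $\sqrt\Delta$. So the $F$-forms of $(X',r')$ are its twists by $H^1(F,\ZZ/2)=F^\times/F^{\times2}$, and these are the pairs $(Y_a,\varrho_a)$. We have
\[\eps(Y_a)=\chi(a)\eps(X'),\qquad \Nrd\circ\varrho_a=\vartheta\cdot a^e.\]
Since $A(L_i,r')$ is split, Proposition~\ref{prop:twist} gives
\[\eps\bigl(A(L_i,\varrho_a)\bigr)=\chi(a)^{d_i}\,\eta(N_ia).\]

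The only stable line of $Y_a^0$ is $F\sqrt\Delta$, which is not isotropic. By Propositions~\ref{prop:dR} and~\ref{prop:constr}, the form $(Y_a,\varrho_a)$ comes from a similar pair exactly when $a$ is killed by all the characters $\chi^{d_i}\cdot(\eta\circ N_i)$. The invariant is therefore constant on similar pairs if and only if $\chi$ is trivial on their common kernel. By duality in $F^\times/F^{\times2}$, this is the stated condition. \qed

\subsection*{Proof of Theorem \ref{thmB}}
Part (1) is Theorem~\ref{thm:sharp}(1). For part (2), consider two elliptic newforms of weight two and trivial character, without complex multiplication. The first is the form of level $11$, whose algebra is split. The second is Koike's form of level $243$, whose abelian surface has multiplication by the quaternion algebra over $\QQ$ of discriminant $6$; see \cite{Koi,Rib81}. For both forms the numbers $b_{\mathfrak q}$ are rational. Take $p=2$, so that $F=\QQ_2$ and $h=1$.

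The first form has $a_2=-2$, so its slope is zero. For the second we have $0\leq s\leq1$. If $s$ were nonzero, Theorem~\ref{thmA}(1) would give $s=1$ and a split algebra. So its slope is zero as well.

In both cases $b_2=a_2^2/2$ is therefore an integer between $0$ and $4$. Hence the ratio of the Satake parameters at $2$ is a root of unity of order dividing $12$.

Let $M=\QQ(\zeta_7)^+\,\QQ(\zeta_{15})^+$. This field is totally real and cyclic of degree $12$, and $2$ is inert in it. The base changes of the two forms to $M$ \cite{Lan} are Hilbert newforms of parallel weight two without complex multiplication. Base change does not alter $F$ here, nor $X_v$, by the uniqueness in Lemma~\ref{lem:global}. At the prime above $2$, both parameters $r$ are trivial. So $\vartheta=1$ for both forms, and the characters $\theta|_{G_K}$ agree. One of the two algebras is split and the other is not. \qed

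\end{document}
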